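\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{problem}[proposition]{Problem}
\def\mc{\mathcal}
\def\eps{\varepsilon}
\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ZY}{ZY}
\DeclareMathOperator{\Ingl}{Ingl}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Reverse}{Reverse}

\begin{document}

\title{Guessing Games on Undirected Graphs:\\ Information Inequalities Can Miss by a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baber, Christofides, Dang, Riis and Vaughan found an undirected graph whose asymptotic guessing number is smaller than its Shannon bound, by less than one per cent. We determine the largest possible discrepancy. There are triangle-free undirected graphs on $n$ vertices with guessing number at most $(1/2+o(1))n$ and Shannon bound $(1-o(1))n$. This remains true if the Shannon bound is strengthened by all information inequalities in any fixed number of variables. The factor $2$ is optimal, and for $m$-colourable graphs the optimal factor is $2-2/m$.

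The same factors separate the Zhang--Yeung bound from the Shannon bound, and the Ingleton bound from the guessing number. In particular, non-linear strategies on undirected graphs can be asymptotically twice as good as all linear ones.
\end{abstract}

\section{Introduction}

Seat a player at each vertex of an undirected graph $G$ and deal each of them a random symbol from an alphabet of size $s$. The players see only their neighbours' symbols, and the team wins if all of them name their own. Two adjacent players do well to bet that their symbols are equal, since they are then right or wrong together. In this way a matching with $\nu$ edges multiplies the chance of winning by $s^\nu$. On the other hand, no strategy multiplies it by more than $s^\tau$, where $\tau$ is the size of a smallest vertex cover. The best exponent for large $s$ is the asymptotic guessing number $\gn(G)$, which is therefore determined up to a factor of $2$ by the size of a largest matching. The game is due to Riis \cite{Riis}, and the same parameter is studied as the storage capacity of a graph \cite{Maz}.

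Two finer estimates are available. Christofides and Markstr\"om \cite{CM} proved that $\gn(G)\geq n-\kappa_f(G)$, where $n$ is the number of vertices and $\kappa_f$ is the fractional clique cover number. From above there is the Shannon bound $\Sh(G)$, which is the value of a linear program. Baber, Christofides, Dang, Riis and Vaughan \cite{BCDRV} showed that neither estimate is always sharp. For the lower bound the worst case is now understood: after the examples of \cite{CDR,BZ}, triangle-free graphs with $\gn(G)=(1-o(1))n$ were constructed in \cite{BSY,HX}, using linear strategies.

Much less is known about the upper bound. The example of \cite{BCDRV} is a graph $R^-$ on $10$ vertices with
\[
20/3=\Ingl(R^-)\leq\gn(R^-)<\ZY(R^-)<\Sh(R^-)=114/17,
\]
where $\ZY$ and $\Ingl$ are the Zhang--Yeung and Ingleton bounds. G\"urp\i nar \cite{Gur} improved the upper estimate for $\gn(R^-)$, but all these numbers lie within a factor $1.006$ of each other. For general networks, Chan and Grant \cite{CG} showed that no finite list of inequalities gives the capacity region. In index coding, where the quantity of interest is $n-\gn(G)$, polynomial separations were found by Lubetzky and Stav \cite{LS} and by Blasiak, Kleinberg and Lubetzky \cite{BKL}. The lexicographic powers used in \cite{BKL} push all the competing values of $\gn(G)/n$ towards $1$, however, so they do not separate the guessing numbers themselves.

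In this paper we show that on undirected graphs each of these bounds can be as bad as the vertex cover bound. Let $\Inf_k(G)$ be the bound obtained from all information inequalities in $k$ variables, known or unknown. For every $k$ and every $\eps>0$ we construct a triangle-free graph with
\[
\gn(G)\leq(1/2+\eps)n\qquad\text{and}\qquad\Sh(G)\geq\Inf_k(G)\geq(1-\eps)n .
\]
We obtain the same gap between $\ZY$ and $\Sh$, and between $\Ingl$ and $\gn$. Both constants are best possible, and we also find the exact worst case for each chromatic number (Theorem \ref{Thm:Main}). All three gaps come from one statement, Theorem \ref{Thm:General}, which turns a violation of an inequality, however slight, into the largest possible gap on an undirected graph. No computer calculations are used.

The paper is arranged as follows. Section \ref{Sec:Def} fixes notation. Sections \ref{Sec:Lower} and \ref{Sec:Upper} contain our tools for lower and upper bounds. In Section \ref{Sec:Matroids} we obtain small gaps from matroids, and in Section \ref{Sec:Widen} we widen them. Section \ref{Sec:Main} contains the construction of the undirected graphs and the main results. Some open problems are collected in Section \ref{Sec:Problems}.

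\section{Definitions}\label{Sec:Def}

Digraphs are finite and loopless, and $|D|$ is the number of vertices of $D$. A vertex $v$ \emph{sees} the vertices of its in-neighbourhood $\Gamma^-(v)$. An undirected graph is a digraph in which seeing is mutual. The digraph $\Reverse(D)$ has all the edges of $D$ reversed. In the \emph{lexicographic product} $D[D']$, the vertex $(u,v)$ sees $(u',v')$ if $u$ sees $u'$, or if $u=u'$ and $v$ sees $v'$.

A \emph{strategy} on an alphabet of size $s$ gives each vertex a guess depending on the symbols it sees. Let $\gn(D,s)$ be the logarithm to base $s$ of the largest number of assignments on which one strategy makes every guess correct. Then $\gn(D)=\lim_s\gn(D,s)=\sup_s\gn(D,s)$, see \cite[Section 3]{BCDRV}.

All our set functions are submodular and vanish on the empty set. A monotone one is a \emph{polymatroid}, and a \emph{modular} one has the form $S\mapsto\sum_{e\in S}a_e$ with $a_e\in\mathbb R$. We identify a matroid with its rank function. We write
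\[
h(A\mid B)=h(A\cup B)-h(B),\qquad I(A;B\mid C)=h(A\mid C)-h(A\mid B\cup C),
\]
and $Y_S=\bigcup_{i\in S}Y_i$ for a family of sets $(Y_i)$. In a polymatroid, $B$ \emph{determines} $A$ if $h(A\mid B)=0$. This relation is transitive.

For pairwise disjoint sets, the chain rule, subadditivity and $I(A;B\mid C)\geq0$ hold without monotonicity, and we use them freely. One consequence is worth recording. Given a partition of the ground set into parts $P$, let $T(S)=\sum_Ph(S\cap P)-h(S)$. If $X$ is disjoint from $S$, then
\begin{equation}\label{Eq:T}
T(S\cup X)-T(S)=\sum_Ph(X\cap P\mid S\cap P)-h(X\mid S)\geq0 .
\end{equation}

A \emph{minor} of $h$ is a function $S\mapsto h(Y_S\mid Z)$, where $Z$ and the $Y_i$ are pairwise disjoint and possibly empty. To \emph{place a new element $z$ on a set $A$} is to extend a polymatroid $h$ by $h(S\cup\{z\})=\min\{h(S)+1,h(S\cup A)\}$. This is a principal extension. If several elements $z$ are placed on sets $A_z$ of old elements, then for a set $S$ of old and a set $X$ of new elements
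\begin{equation}\label{Eq:Place}
h(S\cup X)=\min_{T\subset X}\{h(S\cup A_T)+|X\setminus T|\}.
\end{equation}

A polymatroid is \emph{almost entropic} if it is a limit of joint entropy functions of finite random variables. Let $\mc A$ be the class of these polymatroids. An \emph{information inequality} is a linear inequality valid on $\mc A$. We use the following known facts.
\begin{enumerate}[({A}1)]
\item On each ground set $\mc A$ is a closed convex cone. It is closed under minors, and contains every \emph{linear} polymatroid, that is, one given by the dimensions of sums of subspaces over a finite field \cite{ZY,MC}.
\item $\mc A$ is closed under placing new elements. If $h\in\mc A$ has ground set $E$, then its \emph{tight part} $S\mapsto h(S)-\sum_{e\in S}h(e\mid E\setminus\{e\})$ is in $\mc A$ \cite{Mat,MC}.
\item (Copy lemma.) If $h\in\mc A$ has ground set $C\sqcup X$, then it has an extension in $\mc A$ by a copy $X'$ of $X$ such that $h$ on $C\cup X'$ is a copy of $h$ on $C\cup X$, and $I(X;X'\mid C)=0$ \cite[Section 3]{BFP}.
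\item (Three lines.) Let $h\in\mc A$, and let $L,L',L''$ be sets of rank $2$, any two of which have joint rank $3$, and whose union has rank $4$. Then $h$ has an extension in $\mc A$ by an element of rank $1$ determined by each of the three sets. This follows from the Ahlswede--K\"orner lemma \cite[Section 3]{BFP}.
\item Some member of $\mc A$ violates the Ingleton inequality \cite{ZY,HRSV}, which is
\begin{equation}\label{Eq:Ingleton}
I(A_1;A_2)\leq I(A_1;A_2\mid A_3)+I(A_1;A_2\mid A_4)+I(A_3;A_4).
\end{equation}
\end{enumerate}

A \emph{solution} on a digraph $D$ is a polymatroid $h$ on $V=V(D)$ with $h(v)\leq1$ and $h(v\mid\Gamma^-(v))=0$ for all $v$. Its \emph{value} is $h(V)$ and its \emph{redundancy} is $|D|-h(V)$. As in \cite{BCDRV}, $\Sh(D)$ is the largest value of a solution. The bounds $\ZY(D)$ and $\Ingl(D)$ also require the Zhang--Yeung inequality \cite{ZY}, respectively \eqref{Eq:Ingleton}, with arbitrary sets of vertices substituted for the variables. Similarly $\Inf_k(D)$ requires all information inequalities in $k$ variables. Thus $\gn\leq\Inf_k\leq\ZY\leq\Sh$ for $k\geq4$, and $\Inf_4$ is at most the Dougherty--Freiling--Zeger bound of \cite{BCDRV}. The Ingleton bound applies to linear strategies, including those that are linear in the digits of the symbols. The next two lemmas are standard.

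\begin{lemma}\label{Lem:Aent}
$\gn(D)$ is the largest value of an almost entropic solution on $D$.
\end{lemma}

\begin{proof}
The base $s$ entropies of a uniformly random winning assignment form a solution, which gives one inequality.

Conversely, let $h\in\mc A$ be a solution and put $n=|D|$. Take random variables $(X_v)$ with rational probabilities whose entropies in bits are within $\eps$ of $h$. For a large multiple $t$ of the common denominator, let $C$ be the set of sequences of $t$ samples with exactly this empirical distribution. Regard a member of $C$ as a word whose symbol at $v$ is the sequence of values of $X_v$. The projection of $C$ to a set $S$ has size $2^{t(H(X_S)-o(1))}$. By symmetry, each pattern on $\Gamma^-(v)$ is therefore compatible with at most $2^{3\eps t}$ symbols at $v$.

Keep each symbol at each vertex independently with probability $\pi=2^{-3\eps t}/(2n)$, and let each player guess a kept symbol compatible with what it sees. With probability at least $\pi^n/2$, all symbols of a given word are kept and no rival symbol is, so that the word wins. Hence some strategy wins on $|C|\pi^n/2$ words, with an alphabet of size $\lceil2^{t(1+\eps)}\rceil$. This gives $\gn(D)\geq(h(V)-\eps-3\eps n)/(1+\eps)$. Now let $\eps\to0$.
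\end{proof}

\begin{lemma}\label{Lem:Two}
If $G$ is an $m$-colourable undirected graph on $n$ vertices and $m\geq2$, then each of $\gn$, $\Ingl$, $\Inf_k$, $\ZY$ and $\Sh$ lies between $n-\kappa_f(G)$ and $\tau(G)$, and
\[
\tau(G)\leq(2-2/m)(n-\kappa_f(G)).
\]
\end{lemma}

\begin{proof}
The fractional clique cover strategy is linear \cite{CM,BCDRV}, and in any solution a vertex cover determines all the vertices. For the last inequality we use Hochbaum's rounding \cite{Hoch}. Some optimal fractional vertex cover has value $1$ on a set $A$, value $1/2$ on a set $B$, and value $0$ elsewhere. Removing the largest colour class of $B$ from $A\cup B$ leaves a vertex cover, so $\tau\leq(2-2/m)\nu^*$, where $\nu^*=|A|+|B|/2$. By duality there is a fractional matching of weight $\nu^*$. Completing it with single vertices shows that $\kappa_f\leq n-\nu^*$.
\end{proof}

\section{Lower bounds using polymatroid operations}\label{Sec:Lower}

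Call a class of polymatroids \emph{admissible} if it contains $\mc A$ and is closed under minors, non-negative linear combinations and placing new elements. It is then closed under direct sums. The class $\mc A$ is admissible, and so is the class of all polymatroids.

We need one more example. Let $\mc A_q$ consist of the polymatroids $h$ with the following property: for any $q$ sets $S_1,\ldots,S_q$ there is an $f\in\mc A$ on the same ground set such that $f-h$ attains its minimum at every $S_i$.

\begin{lemma}\label{Lem:Aq}
The class $\mc A_q$ is admissible. If $q\geq2^k$, its members satisfy all information inequalities in $k$ variables.
\end{lemma}

\begin{proof}
Clearly $\mc A_q$ contains $\mc A$ and is closed under non-negative combinations. For a minor, choose $f$ for the sets $Y_{S_i}\cup Z$ and take the same minor of $f$.

Suppose that $z$ is placed on $A$. Each value of the extended $h$ is an old value $h(S')$ or $h(S')+1$. Choose $f$ for the $q$ old sets $S'$ that arise in this way, let $\mu=\min(f-h)$, and place $z$ on $A$ in $f$ too. Then $f\geq h+\mu$ still holds everywhere, with equality at the $q$ given sets.

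Finally, an inequality in $k$ variables involves at most $2^k$ sets, counting $\emptyset$. Choose $f$ for these. The minimum of $f-h$ is then $0$, so $h$ agrees with $f$ on all of them.
\end{proof}

Fix an admissible class $\mc C$, and let $\beta(D)$ be the infimum of the redundancies of the solutions on $D$ that lie in $\mc C$. The next lemma plays the role of intersecting a code with a random translate of another code.

\begin{lemma}\label{Lem:Impose}
Let $f\in\mc C$ have ground set $E$. Let $R$ be a digraph with $V(R)\subset E$ and $f(a)\leq1$ for all $a\in V(R)$, and let $g\in\mc C$ be a solution on $R$ of redundancy $b$. Then there is an $f'\in\mc C$ on $E$ such that
\begin{enumerate}[(i)]
\item $f'(A\mid B)\leq f(A\mid B)$ for all $A,B$;
\item $f'(E)\geq f(E)-b$;
\item $f'(a\mid\Gamma^-_R(a))=0$ for all $a\in V(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $f\oplus g$, place a new element on the two copies of each $a\in V(R)$. Condition on all the new elements and restrict to $E$. By \eqref{Eq:Place} the result is $f'(S)=F(S)-F(\emptyset)$, where
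\[
F(S)=\min_{T\subset V(R)}\{f(S\cup T)+g(T)-|T|\}.
\]
Using a minimiser for $B$ to bound $F(A\cup B)$ gives (i). Since $g(T)-|T|$ is non-increasing in $T$, we have $F(E)=f(E)-b$. Also $F(\emptyset)\leq0$, so (ii) holds.

For $S=\Gamma^-_R(a)$ we may take a minimiser $T$ containing $S$. If $a\notin T$, then adding $a$ to $T$ raises the first term by at most $1$, leaves the second unchanged, and lowers the third by $1$. So some minimiser contains $a$, and (iii) follows.
\end{proof}

We call this operation \emph{imposing} $R$. It costs as little more than $\beta(R)$ as we like, and by (i) it preserves all existing dependencies. The following is a polymatroid version of a result of \cite{BKL}.

\begin{lemma}\label{Lem:LexLower}
We have $\beta(D[D'])\leq\beta(D)\beta(D')$. Passing to an induced subgraph does not increase $\beta$.
\end{lemma}

\begin{proof}
For the second claim, condition a solution on the deleted vertices.

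For the first, let $h,h'$ be solutions with redundancies $b,b'$. Let $f$ be the direct sum of $b'h$ and one copy of $h'$ for each $u\in V(D)$, with elements $k_{uv}$ for $v\in V(D')$. Place $x_{uv}$ on $\{u,k_{uv}\}$. Given $u$, the elements $x_{uv}$ and $k_{uv}$ determine each other, because $f(k_{uv})\leq1$.

Let $X_u=\{x_{uv}:v\in V(D')\}$. In \eqref{Eq:Place} for $f(X_u)$, every non-empty $T$ gives at least $f(u)+|D'|-b'$. So does $T=\emptyset$, as $f(u)\leq b'$. This number is the joint rank of $u$ and all the $k_{uv}$, so $X_u$ determines these elements.

The $x_{uv}$ therefore have total rank $b'(|D|-b)+|D|(|D'|-b')=|D||D'|-bb'$. They form a solution. Indeed, the in-neighbours of $x_{uv}$ determine in turn the elements $u'$ seen by $u$, then $u$, then the $k_{uv'}$ with $v'$ seen by $v$, then $k_{uv}$, and finally $x_{uv}$.
\end{proof}

\section{Upper bounds using total correlation}\label{Sec:Upper}

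A linear inequality $\ell\geq0$ is \emph{balanced} if $\ell$ vanishes on modular functions. Fix a balanced inequality that holds for all linear polymatroids. Let $\mc K$ be the class of submodular functions, not necessarily monotone, all of whose minors on the ground set of $\ell$ satisfy $\ell\geq0$. On each ground set $\mc K$ is a polyhedral cone. It contains the linear polymatroids, and it is closed under minors and under adding modular functions.

A \emph{certificate} for a digraph $D$ with vertex set $V$ is a vector $c\in[0,1]^V$ such that
\begin{equation}\label{Eq:Cert}
\sum_vh(Y_v\mid Z)-h(Y_V\mid Z)\geq\sum_vc_v\,I(Y_v;Y_{\Gamma^-(v)}\mid Z)
\end{equation}
for all $h\in\mc K$ and all pairwise disjoint sets $Z$ and $Y_v$. The left hand side is the total correlation of the $Y_v$ given $Z$. A number stands for a constant vector. For example, an acyclic digraph in which each vertex sees all the earlier ones has certificate $1$, by the chain rule. Certificates restrict to induced subgraphs, by taking the other $Y_v$ empty.

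Call a function $h$ on $V$ \emph{normalised} if $h(v\mid\Gamma^-(v))=0$ for all $v$. Then $h(v)=I(v;\Gamma^-(v))\geq0$. Moreover $h(A\mid B)\leq0$ whenever $B$ is disjoint from $A$ and contains all the in-neighbours of its members.

\begin{lemma}\label{Lem:Normal}
A vector $c\in[0,1]^V$ is a certificate if and only if
\begin{equation}\label{Eq:Normal}
h(V)\leq\sum_v(1-c_v)h(v)
\end{equation}
for every normalised $h\in\mc K$. In that case \eqref{Eq:Normal} holds for every $h\in\mc K$ with $h(v\mid\Gamma^-(v))\leq0$ for all $v$.
\end{lemma}

\begin{proof}
By passing to a minor, it is enough to consider \eqref{Eq:Cert} for $Y_v=\{v\}$ and $Z=\emptyset$. It then reads
\[
h(V)\leq\sum_v(1-c_v)h(v)+\sum_vc_vh(v\mid\Gamma^-(v)).
\]
Both sides of \eqref{Eq:Cert} are unchanged when a modular function is added to $h$, and every $h$ can be normalised in this way.
\end{proof}

Like Lemma \ref{Lem:LexLower}, the next lemma follows the ideas of \cite{BKL}.

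\begin{lemma}\label{Lem:LexUpper}
If $c$ and $c'$ are certificates for $D$ and $D'$, then $(c_uc'_v)$ is a certificate for $D[D']$.
\end{lemma}

\begin{proof}
Let $h\in\mc K$ be normalised on $D[D']$ and let $Y_u=\{u\}\times V(D')$. By \eqref{Eq:Cert} for $D$,
\[
h(V)\leq\sum_u\big[(1-c_u)h(Y_u)+c_uh(Y_u\mid Y_{\Gamma^-(u)})\big].
\]
Here $h(Y_u)\leq\sum_vh((u,v))$, and Lemma \ref{Lem:Normal} for $D'$ gives $h(Y_u\mid Y_{\Gamma^-(u)})\leq\sum_v(1-c'_v)h((u,v))$. Together these give \eqref{Eq:Normal}.
\end{proof}

\section{Small gaps from matroids}\label{Sec:Matroids}

Our constructions start from a violated inequality. We first provide one that is violated in $\mc A_q$. Mayhew, Newman and Whittle \cite{MNW} used relaxations of circuit-hyperplanes to hide non-representability from any bounded number of sets, and we do the same. The configuration comes from a triangulated sphere, as in \cite{FP}, and the use of (A3) and (A4) follows Yashfe's proof of Desargues' theorem for almost entropic polymatroids \cite{Yashfe}.

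\begin{lemma}\label{Lem:Local}
For every $q$, some member of $\mc A_q$ violates a balanced information inequality.
\end{lemma}

\begin{proof}
Take an even $t>q+2$. Let $N$ be the simple matroid of rank $3$ with points $p,r_0,r_1$ and $a_i,b_i,e_i$ for $1\leq i\leq t$, whose lines with more than two points are
\begin{gather*}
\{p,r_0\}\cup\{a_i,b_i:i\text{ even}\},\qquad\{p,r_1\}\cup\{a_i,b_i:i\text{ odd}\},\qquad\{r_0,r_1,e_1,\ldots,e_t\},\\
\{a_i,e_i,a_{i+1}\}\quad(1\leq i\leq t),\qquad\{b_i,e_i,b_{i+1}\}\quad(1\leq i<t).
\end{gather*}
Indices are read modulo $t$, and modulo $2$ in $r_i$. Any two of these lines share at most one point, so $N$ is a matroid.

For $1\leq j<t$, obtain $N_j$ by dropping the line $\{b_j,e_j,b_{j+1}\}$. This raises the rank of that one set and changes nothing else. We represent $N_j$ over $\mathbb Q$. Let $p,r_0,r_1$ be a basis, take distinct primes $\lambda_1,\ldots,\lambda_t,\mu,\mu'$, and put
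\[
a_i=p-\lambda_ir_i,\qquad e_i=\lambda_ir_i-\lambda_{i+1}r_{i+1},\qquad
b_i=\begin{cases}\mu p-\lambda_ir_i&i\leq j,\\ \mu'p-\lambda_ir_i&i>j.\end{cases}
\]
These points are distinct. A collinear triple not contained in a side of the triangle $pr_0r_1$ has one non-corner point on each side. By unique factorisation, $\nu p-\lambda_ir_0$, $\nu'p-\lambda_{i'}r_1$ and $e_l$, where $\nu,\nu'\in\{1,\mu,\mu'\}$, are collinear exactly when $\nu=\nu'$ and $\{i,i'\}=\{l,l+1\}$. So we have represented $N_j$, and reduction modulo a large prime shows that $N_j\in\mc A$. Any $q$ sets omit one of the $t-1$ triples $\{b_j,e_j,b_{j+1}\}$. Taking $f=N_j$ shows that $N\in\mc A_q$.

Suppose that $N\in\mc A$. Apply (A3) with $C=\{r_0,r_1,e_1,\ldots,e_t\}$, so that $\{p,p',r_0,r_1\}$ has rank $4$. Put $L_0=\{p,p'\}$ and $L_i=\{a_i,b_i'\}$. The sets $L_0\cup L_i$ and $L_i\cup\{r_i\}$ have the same span as $\{p,p',r_i\}$. Hence $L_i$ has rank $2$ and $L_0\cup L_i$ has rank $3$. For $1\leq i<t$, the set $L_i\cup L_{i+1}$ is determined by $\{a_i,b_i',e_i\}$, and together with $r_i$ it has rank $4$. So it has rank $3$, while $L_0\cup L_i\cup L_{i+1}$ has rank $4$.

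By (A4) we can add, for each $1\leq i<t$, an element $w_i$ of rank $1$ determined by each of $L_0,L_i,L_{i+1}$. The pair $\{w_{i-1},w_i\}$ is determined by both $L_0$ and $L_i$, so it has rank at most $2+2-3=1$. Thus the $w_i$ all determine one another. In particular $w_1$ is determined by both $L_1$ and $L_t$, so $L_1\cup L_t$ has rank at most $3$. But $a_t,a_1$ determine $e_t$, the non-collinear points $b_t',e_t,b_1'$ determine $p',r_0,r_1$, and then $a_1$ determines $p$. So the rank is $4$, a contradiction.

Hence $N$ violates some information inequality $\ell_0\geq0$. Apply $\ell_0$ to the tight part of the argument. The resulting inequality is balanced, and it is valid on $\mc A$ by (A2). It still fails for $N$, which has no coloops and so equals its tight part.
\end{proof}

From now until Theorem \ref{Thm:General} we assume that the inequality $\ell\geq0$ of Section \ref{Sec:Upper} fails for some member of the class $\mc C$ of Section \ref{Sec:Lower}.

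Since an undirected edge carries information both ways, we need two digraphs. Encodings of matroids by side information go back to \cite{ESG,BKL}. Part (b) below combines the classical obstruction to matroid adjoints \cite{Cheung} with (A5). For related uses of duality see \cite{Kaced,Csi}.

\begin{lemma}\label{Lem:Seed}
\begin{enumerate}[(a)]
\item Some digraph $D$ has a certificate $c$ with $\sum_vc_v>\beta(D)$.
\item Some digraph $D'$ has a certificate $c$ with $\sum_vc_v>\beta(\Reverse(D'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $\mc A$ has non-empty interior, since it contains the linearly independent functions $S\mapsto\min\{1,|S\cap T|\}$ for $T\neq\emptyset$. So by perturbing and scaling we find an integer-valued $f\in\mc C$ with $\ell(f)<0$. Place a set $E_i$ of $f(i)$ new elements on each $\{i\}$, and keep only the new elements. By \eqref{Eq:Place} we get a matroid $N\in\mc C$ on $E=\bigcup E_i$ with $\rk_N(E_S)=f(S)$. In particular $N\notin\mc K$. Let $M$ be the dual matroid, with rank function $\rho(A)=|A|-\rk_N(E)+\rk_N(E\setminus A)$, and put $b=\rho(E)$.

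Define a digraph $D(N)$ as follows. Its vertex set $V$ consists of the pairs $(B,e)$, where $B$ is a basis of $M$ and $e\in B$. Let $H(B,e)$ be the closure of $B\setminus\{e\}$ in $M$. The vertex $(B,e)$ sees every other vertex $(B',e')$ with $e'\notin H(B,e)$. Let $V_A$ be the set of vertices with second coordinate in $A$. As $M$ is not modular it has more than one basis. So each $(B,e)$ is joined in both directions to some vertex, either $(B',e)$ or one obtained by exchanging $e$.

We claim that $\beta(D(N))\leq b$. Start with the direct sum of $N$ and the free matroid on $V$. For each $e\in E$ impose the complete graph on $\{e\}\cup V_e$, using the parity check solution of redundancy $1$. Then $V$ determines $E$, and it has rank at least $|V|+\rk_N(E)-|E|=|V|-b$. The set $C=E\setminus H(B,e)$ is a circuit of $N$ containing $e$, and $(B,e)$ sees all the other vertices of $V_C$. These determine $C\setminus\{e\}$, then $e$, and then $(B,e)$. This proves the claim.

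Now consider either $D(N)$ or its reverse. Minimise $\TC(h)=\sum_vh(v)-h(V)$ over all $h\in\mc K$ on $V$ subject to $I(v;\Gamma^-(v))\geq1$ for all $v$. This linear program is feasible, as we may take $h=1$ on all non-empty sets. By duality there are $c_v\geq0$ satisfying \eqref{Eq:Cert} whose sum is the minimum. Testing \eqref{Eq:Cert} on a single bit shared by $v$ and one of its in-neighbours gives $c_v\leq1$. So it is enough to show that the minimum exceeds $b$.

Suppose that $h$ is feasible with $\TC(h)\leq b$, and put
\[
r(S)=\sum_{v\in S}h(v)+h(V\setminus S)-h(V).
\]
For $v\notin S$ we have $r(v\mid S)=I(v;V\setminus(S\cup\{v\}))$. Hence $r$ is a polymatroid with $r(V)\leq b$, and
\begin{equation}\label{Eq:Step}
r(v\mid S)\geq1\quad\text{if $v\notin S$ and $v$ sees no vertex of $S$.}
\end{equation}
Note that vertices with the same first coordinate do not see each other.

(a) Take $D=D(N)$. Given $A\subset E$, choose a basis $B$ such that $B\cap A$ spans $A$ in $M$. Applying \eqref{Eq:Step} to the vertices $(B,e)$ with $e\in B\cap A$ gives $r(V_A)\geq\rho(A)$. The other $b-\rho(A)$ vertices $(B,e)$ lie outside $V_A$ and see no vertex of it, so $r(V_A)\leq\rho(A)$. Thus $r(V_A)=\rho(A)$ for all $A$, and
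\[
h(V_A)=\rho(E\setminus A)-b+\sum_{v\in V_A}h(v)=\rk_N(A)-|A|+\sum_{v\in V_A}h(v).
\]
So $N$ differs from a minor of $h$ by a modular function, contradicting $N\notin\mc K$.

(b) This time build $N\in\mc A\subset\mc C$ from a violation of the Ingleton inequality, using (A5). Then $M$ violates \eqref{Eq:Ingleton} too: for a partition of $E$ into four sets, passing to the dual just exchanges $(A_1,A_2)$ with $(A_3,A_4)$ in that inequality. Take $D'=\Reverse(D(N))$, so that $(B,e)$ sees another vertex $v$ exactly when $e\notin H(v)$. Let $U(A)=\{v:A\subset H(v)\}$, and note that $U(A)\cap U(A')=U(A\cup A')$.

Given $A,A'\subset E$, choose a basis of $A'$, extend it by a set $F\subset A$ to a basis of $A\cup A'$, and extend further to a basis $B$ of $M$. For $e\in F$, the vertex $(B,e)$ lies in $U(A')\setminus U(A)$ and sees no vertex of $U(A)$. By \eqref{Eq:Step},
\[
r(U(A)\cup U(A'))\geq r(U(A))+\rho(A\mid A').
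\]
The cases $A'=\emptyset$ and $A=E$ show that $r(U(A))=b-\rho(A)$ for all $A$. Submodularity of $r$ now gives the reverse inequality, so
\[
r(U(A)\cup U(A'))=b-I_\rho(A;A'),
\]
where $I_\rho$ is computed in $M$. Given $A_1,\ldots,A_4$, let $W=U(A_1)\cup U(A_2)$. For $i=3,4$ we have $W\cap U(A_i)=U(A_1\cup A_i)\cup U(A_2\cup A_i)$, and therefore
\[
r(U(A_i)\mid W)\leq r(U(A_i))-r(W\cap U(A_i))=I_\rho(A_1;A_2\mid A_i).
\]
Consequently
\[
b-I_\rho(A_3;A_4)=r(U(A_3)\cup U(A_4))\leq b-I_\rho(A_1;A_2)+I_\rho(A_1;A_2\mid A_3)+I_\rho(A_1;A_2\mid A_4).
\]
This is \eqref{Eq:Ingleton} for $M$, a contradiction.
\end{proof}

\section{Widening the gap}\label{Sec:Widen}

Throughout this section $\beta^\circ$ denotes a fixed one of the two parameters $D\mapsto\beta(D)$ and $D\mapsto\beta(\Reverse(D))$. Lemma \ref{Lem:LexLower} holds for both. Our aim is the following.

\begin{proposition}\label{Prop:Widen}
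For every $\eps\in(0,1/2)$ there is a digraph $R$ with certificate $1-\eps$ and $\beta^\circ(R)\leq\eps|R|$.
\end{proposition}

We reach it in three steps. The first makes the ratio large, the second makes the certificate an absolute constant, and the third brings it close to $1$.

\begin{lemma}\label{Lem:Ratio}
For every $\theta>0$ there is a digraph $R$ with a constant certificate $y>0$ and $\beta^\circ(R)\leq\theta y|R|$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Seed}, some $D$ has a certificate with sum $b>\beta^\circ(D)$. By Lemma \ref{Lem:LexUpper}, its $t$th lexicographic power has a certificate with sum $b^t$, which takes at most $(t+1)^{|D|}$ distinct values. So some value $y$ is taken on an induced subgraph $R$ with $y|R|\geq b^t/(t+1)^{|D|}$. Lemma \ref{Lem:LexLower} gives $\beta^\circ(R)\leq\beta^\circ(D)^t$. Take $t$ large.
\end{proof}

The remaining constructions share some language. Let $R$ be a digraph with vertex set $\Xi$. The vertices of the new digraph will be pairs $(j,\xi)$, where $\xi$ is a vector with entries in $\Xi$. Those with a given $j$ form the \emph{fibre} $F_j$. To \emph{move} a coordinate of $\xi$ is to replace its entry by one of that entry's in-neighbours in $R$. A \emph{line} is obtained by letting one coordinate vary and fixing everything else, so it can be identified with $\Xi$. Once $R$ has been imposed on a line, each element of the line is determined by the elements obtained from it by a move.

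\begin{lemma}\label{Lem:Third}
For every $\theta>0$ there is a digraph $R'$ with certificate $1/3$ and $\beta^\circ(R')\leq3\theta|R'|$.
\end{lemma}

\begin{proof}
Take $R$ and $y$ from Lemma \ref{Lem:Ratio}, and an integer $g\geq2$ with $1\leq gy\leq2$. Choose $t$ with $(1-1/g)^t\leq\theta$. Let $L$ be the digraph on $\mathbb Z_g^t$ in which $j$ sees $i$ if $j-i\in\{0,1\}^t\setminus\{0\}$. This is a strong power of a directed cycle, as in \cite{GR}.

The binary equations $x_j=\sum_{i\in\Gamma^-(j)}x_i$ have rank $(g-1)^t\leq\theta|L|$, since their matrix is a tensor power of the matrix for the cycle. The transposed equations give a solution of the same redundancy on $\Reverse(L)$.

Colour the edge from $i$ to $j$ by the entry of $j$ in the first position where $i$ and $j$ differ, and name the colours $1,\ldots,g$. Along a directed cycle, the first non-constant position goes all the way round $\mathbb Z_g$. Hence deleting any one colour makes $L$ acyclic.

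The vertices of $R'$ are the pairs $(j,\xi)$, where $j\in V(L)$ and $\xi$ has a coordinate $(i,d)$ for each $i\in V(L)$ and each colour $d$. For each edge of colour $d$ from $i$ to $j$, let $(j,\xi)$ see all $(i,\xi')$ such that $\xi'$ is obtained from $\xi$ by moving coordinate $(j,d)$.

\emph{The redundancy.} Take an independent copy of the linear solution on $L$ for each $\xi$. Add auxiliary elements $u_{j,d}(\xi)$, equal to the sum of the $x_i(\xi)$ over the edges of colour $d$ into $j$. Impose $R$ on the elements $u_{j,d}$ along every line in direction $(j,d)$. Now the in-neighbours of $(j,\xi)$ determine each $u_{j,d}(\xi)$, and hence $x_j(\xi)$. The vertices determine the auxiliary elements, so deleting the latter loses nothing. Therefore
\[
\beta(R')\leq\big(\theta+g\beta(R)/|R|\big)|R'|.
\]
For the reversed digraph, start from the transposed equations and impose $\Reverse(R)$ on every line of $F_j$ in each direction $(j,d)$. The in-neighbours of $(i,\xi)$ then determine $x_j(\xi)$ for every $j$ that $i$ sees in $\Reverse(L)$. In both cases $\beta^\circ(R')\leq3\theta|R'|$.

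\emph{The certificate.} Let $h\in\mc K$ be normalised on $R'$, and number the vertices of $L$ as $1,\ldots,|L|$. A \emph{$j$-cell} is a maximal set of vertices of $R'$ that agree in all coordinates $(i,d)$ with $i\geq j$. Let $H_j$ be the sum of $h$ over the $j$-cells. Thus $H_1\leq\sum_vh(v)$ and $H_{|L|+1}=h(V)$.

Fix a $(j+1)$-cell $Q$. Define $T$ as in \eqref{Eq:T} for the partition of $Q$ into $j$-cells, and put $\sigma=T(Q)$. Let $W=F_j\cap Q$, and let $Z_d$ be the part of $Q$ lying in the fibres of the in-neighbours of $j$ of colour $d$. Write $S_d=Z_1\cup\cdots\cup Z_d$ and $Z_{-d}=S_g\setminus Z_d$.

Fix $d$. For $x\in\Xi$, let $A_x$ be the part of $Q$ in which coordinate $(j,d)$ equals $x$. It is a union of $j$-cells. Put
\[
Y_x=Z_d\cap A_x,\qquad X_x=Y_{\Gamma^-_R(x)},\qquad O_x=A_x\setminus S_d .
\]
By \eqref{Eq:T}, subadditivity and the certificate of $R$,
\begin{equation}\label{Eq:Gain}
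T(S_d)-T(S_{d-1})\geq\sum_xh(Y_x\mid S_{d-1})-h(Z_d\mid S_{d-1})\geq y\sum_xI(Y_x;X_x\mid S_{d-1}).
\end{equation}
The in-neighbours of $W\cap A_x$ lie in $X_x\cup(Z_{-d}\cap A_x)$. Conditioning on $Z_{-d}\cap A_x$ therefore shows that
\[
\sum_xI(Y_x\cup O_x;X_x\mid S_{d-1})\geq\sum_xh(W\cap A_x\mid Z_{-d})\geq h(W\mid Z_{-d}).
\]
On the other hand, by \eqref{Eq:T} again,
\[
\sum_xI(O_x;X_x\mid S_{d-1}\cup Y_x)\leq\sum_x\big[h(O_x\mid S_d\cap A_x)-h(O_x\mid S_d)\big]\leq T(Q)-T(S_d)\leq\sigma .
\]
By the chain rule, the right hand side of \eqref{Eq:Gain} is at least $y(h(W\mid Z_{-d})-\sigma)$. Summing over $d$ gives $(1+gy)\sigma\geq y\sum_dh(W\mid Z_{-d})$. Since $gy\geq1$ and $\sigma\geq0$, it follows that $\sigma\geq\frac1{2g}\sum_dh(W\mid Z_{-d})$.

Let $N_{j,d}$ be the union of the fibres of the in-neighbours of $j$ of colours other than $d$. Summing over $Q$ gives
\[
H_j-H_{j+1}\geq\frac1{2g}\sum_dh(F_j\mid N_{j,d}).
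\]
For each $d$ we have $\sum_jh(F_j\mid N_{j,d})\geq h(V)$, by the chain rule in an acyclic order of $L$ without colour $d$. Hence $\sum_vh(v)-h(V)\geq h(V)/2$, and Lemma \ref{Lem:Normal} applies.
\end{proof}

Replacing $G$ by its lexicographic product with a directed $K$-cycle multiplies the relative redundancy by at most $1-1/K$. In the last step we reroute the edges of this product through $R$. Solutions in $\mc C$ hardly notice the change, while members of $\mc K$ lose almost all the benefit of the cycle.

\begin{lemma}\label{Lem:Cycle}
For all $\delta_0,\eta\in(0,1)$ there is an integer $K\geq3$ with the following property. If $G$ is a digraph with certificate $1-\delta$, where $\delta_0\leq\delta\leq1/2$, and $\theta>0$, then there is a digraph $G'$ with certificate $1-\delta-\eta/K$ and
\[
\frac{\beta^\circ(G')}{|G'|}\leq\Big(1-\frac1K\Big)\frac{\beta^\circ(G)}{|G|}+\theta .
\]
\end{lemma}

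\begin{proof}
Choose $q\geq2$ and then $K\geq3$ so that
\begin{equation}\label{Eq:Choice}
\frac2{q\delta_0}+\frac{3/\delta_0+4q}K\leq\frac\eta2 .
\end{equation}
By Lemma \ref{Lem:Third} there is a digraph $R$ with certificate $1/3$ and $K2^{|G|}\beta^\circ(R)\leq\theta|R|$.

The vertices of $G'$ are the triples $(s,v,\xi)$, where $s\in\mathbb Z_K$, $v\in V(G)$, and $\xi$ has a coordinate $(s',J)$ for each $s'\in\mathbb Z_K$ and each $J\subset V(G)$. There are two kinds of edge.
\begin{itemize}
\item $(s,v,\xi)$ sees $(s,u,\xi)$ if $v$ sees $u$ in $G$.
\item For all $u$ and $v$, the vertex $(s+1,v,\xi)$ sees $(s,u,\xi')$ whenever $\xi'$ is obtained from $\xi$ by moving each of the coordinates $(s,J)$ with $u\notin J$.
\end{itemize}

\emph{The redundancy.} Without the moves, $G'$ would consist of disjoint copies of $C_K[G]$, where $C_K$ is the directed cycle. By Lemma \ref{Lem:LexLower}, $\beta^\circ(C_K[G])\leq(K-1)\beta^\circ(G)$. Take a solution on these copies and impose $R$ on every line of every fibre. In the reversed case use $\Reverse(R)$. By undoing one move at a time, we see that the in-neighbours of a vertex in the new digraph determine its in-neighbours in the old one. The extra cost is $K2^{|G|}\beta^\circ(R)/|R|\leq\theta$ per vertex.

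\emph{The certificate.} Let $h\in\mc K$ be normalised on $G'$. Let $B_s$ be the set of vertices with first entry $s$, which we call \emph{stage} $s$, and put $w_s=\sum_{z\in B_s}h(z)$ and $w=\sum_sw_s$. We must show that $\Lambda=h(V)-\delta w$ is at most $\eta w/K$. We may assume that $\Lambda>0$ and, by cyclic symmetry, that $w_0\leq w/K$. For $1\leq s\leq K-1$ put
\[
\sigma_s=\delta w_s-h(B_s\mid B_0\cup\cdots\cup B_{s-1}).
\]
Lemma \ref{Lem:Normal}, applied to each copy of $G$ in $B_s$, shows that $\sigma_s\geq0$. By the chain rule,
\begin{equation}\label{Eq:Lambda}
\Lambda=h(B_0)-\delta w_0-\sum_s\sigma_s,\qquad\text{so}\qquad\sum_s\sigma_s\leq w_0\leq w/K .
\end{equation}
We shall prove that for each $1\leq s\leq K-1$,
\begin{equation}\label{Eq:Stage}
\Lambda\leq\frac{2w_s}{q\delta}+\Big(\frac3\delta+4q\Big)\sigma_s .
\end{equation}
Summing over $s$ and using \eqref{Eq:Choice} and \eqref{Eq:Lambda} then gives $(K-1)\Lambda\leq\eta w/2$, which is enough.

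Fix $s$ and let $P=B_0\cup\cdots\cup B_{s-1}$. For $J\subset V(G)$, let $B_s(J)$ consist of the vertices $(s,v,\xi)$ with $v\in J$, and put
\[
f(J)=\sum_\xi h(\{s\}\times J\times\{\xi\}\mid P),\qquad\Delta(J)=\sum_{z\in B_s(J)}h(z)-h(B_s(J)\mid P).
\]
Then $f\in\mc K$ and $f(v\mid\Gamma^-_G(v))\leq0$ for all $v$. We have
\begin{equation}\label{Eq:Three}
\sigma_s=\delta\Big(w_s-\sum_vf(v)\Big)+\Big(\delta\sum_vf(v)-f(V(G))\Big)+\Big(f(V(G))-h(B_s\mid P)\Big).
\end{equation}
All three terms are non-negative, so each is at most $\sigma_s$. The last is the total correlation, given $P$, of the copies of $G$ in $B_s$.

\emph{Step 1: a partition into nearly independent parts.} For $J\subset V(G)$, apply Lemma \ref{Lem:Normal} to the minor $S\mapsto f(S\setminus J\mid J)$. This gives $f(V(G))-f(J)\leq\delta\sum_{v\notin J}f(v\mid J)$. Using the second term of \eqref{Eq:Three}, we get
\[
\delta\sum_{v\notin J}I_f(v;J)\leq\sigma_s+f(J)-\delta\sum_{v\in J}f(v)\leq\sigma_s+\sum_{z\in B_s(J)}h(z).
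\]
Let $J$ contain each vertex independently with probability $1/q$, and put $a=\sum_v\mathbb E\,I_f(v;J\setminus\{v\})$. Taking expectations gives $\delta(1-1/q)a\leq\sigma_s+w_s/q$. Also
\[
\sum_{v\in J}f(v)-f(J)\leq\sum_{v\in J}I_f(v;J\setminus\{v\}),
\]
and the right hand side has expectation $a/q$. By considering a random $q$-colouring, we find a partition of $V(G)$ into non-empty parts $J_1,\ldots,J_p$, with $p\leq q$, such that
\[
\sum_d\Big(\sum_{v\in J_d}f(v)-f(J_d)\Big)\leq a\leq\frac2\delta\Big(\sigma_s+\frac{w_s}q\Big).
\]
By \eqref{Eq:T} and the third term of \eqref{Eq:Three}, we have $f(J_d)-h(B_s(J_d)\mid P)\leq\sigma_s$ for each $d$. Using the first term as well, we obtain
\begin{equation}\label{Eq:Parts}
\sum_d\Delta(J_d)\leq\frac{2w_s}{q\delta}+\Big(\frac3\delta+q\Big)\sigma_s .
\end{equation}

\emph{Step 2: removing the parts one at a time.} Call $(s,J_1\cup\cdots\cup J_d)$ the $d$th \emph{special} coordinate. An edge from $B_s(J_{d'})$ to $B_{s+1}$ moves it exactly when $d'>d$, and no other edge moves it. For $1\leq d\leq p+1$, a \emph{$d$-cell} is a maximal set of vertices that agree in the special coordinates $d,\ldots,p$. For a $d$-cell $Q$, let $N_d(Q)$ be the set of vertices of $B_s(J_d\cup\cdots\cup J_p)$ seen by $B_{s+1}\cap Q$. Put
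\[
\varphi_d=\sum_{d\text{-cells }Q}h(B_0\cap Q\mid N_d(Q)),\qquad\text{so that}\qquad\varphi_{p+1}=h(B_0).
\]

We first bound $\varphi_1$. Let $Q$ be a $1$-cell and let $B^+=B_{s+1}\cup\cdots\cup B_{K-1}$. Go through the stages $s+1,\ldots,K-1,0$ in order, applying Lemma \ref{Lem:Normal} to each copy of $G$ in $Q$. This gives
\[
h((B^+\cup B_0)\cap Q\mid N_1(Q))\leq\delta\sum_{z\in(B^+\cup B_0)\cap Q}h(z).
\]
On the other hand,
\[
\sum_Qh\big(B^+\cap Q\mid(B_0\cap Q)\cup N_1(Q)\big)\geq h(B^+\mid P\cup B_s)=\sum_{s'>s}(\delta w_{s'}-\sigma_{s'}).
\]
Subtracting, we find $\varphi_1\leq\delta w_0+\sum_{s'>s}\sigma_{s'}$. By \eqref{Eq:Lambda},
\begin{equation}\label{Eq:Phi}
\Lambda\leq\varphi_{p+1}-\varphi_1 .
\end{equation}

Now fix $1\leq d\leq p$. For $x\in\Xi$, let $A_x$ be the part of $B_s$ in which the $d$th special coordinate equals $x$, and put $A_x^-=A_{\Gamma^-_R(x)}$. Let $Q$ be a $d$-cell with this coordinate equal to $x$, and put
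\[
Z_Q=B_s(J_d)\cap Q,\qquad X_Q=N_d(Q)\setminus B_s(J_d).
\]
Then $N_d(Q)\subset Z_Q\cup X_Q$, $Z_Q\subset A_x$ and $X_Q\subset A_x^-$. Also $X_Q\subset N_{d+1}(Q')$, where $Q'$ is the $(d+1)$-cell containing $Q$. Consequently
\begin{align*}
\varphi_{d+1}-\varphi_d&\leq\sum_Qh(B_0\cap Q\mid X_Q)-\varphi_d\leq\sum_QI(B_0\cap Q;Z_Q\mid X_Q)\\
&\leq\sum_{z\in B_s(J_d)}h(z)-\sum_xh(B_s(J_d)\cap A_x\mid P\cup A_x^-)\\
&\leq\Delta(J_d)+\sum_xI(A_x;A_x^-\mid P).
\end{align*}
Each $A_x$ is a union of copies of $G$, so the total correlation of the $A_x$ given $P$ is at most $\sigma_s$. As $R$ has certificate $1/3$, the last sum is at most $3\sigma_s$. Summing over $d$ and using \eqref{Eq:Parts} and \eqref{Eq:Phi} proves \eqref{Eq:Stage}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Widen}]
Put $\lambda=\ln(2/\eps)$, $\delta_0=\eps/2$ and $\eta=\eps/(2\lambda+2)$, and take $K$ from Lemma \ref{Lem:Cycle}. A single vertex has certificate $1-\delta_0$. Starting from it, apply the lemma $t=\lceil K\lambda\rceil$ times, with $\theta=\eps/(2t)$. Throughout, $\delta\leq\delta_0+t\eta/K\leq\eps$. The final relative redundancy is at most $(1-1/K)^t+t\theta\leq\eps$.
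\end{proof}

\section{Main results}\label{Sec:Main}

We now pass to undirected graphs. Given a digraph $R$ on $\Xi$ and $m\geq2$, define the graph $G_m(R)$ on $\{1,\ldots,m\}\times\Xi^m$ as follows. For $i<j$, join $(i,\xi)$ and $(j,\xi')$ by an undirected edge when $\xi'$ is obtained from $\xi$ by moving coordinate $i$. The fibres are independent sets, so $G_m(R)$ is $m$-colourable.

Without the moves this graph would be a disjoint union of copies of $K_m$. The next lemma shows that it behaves like one when $R$ and its reverse both have small redundancy, and like a perfect matching when $R$ has a certificate close to $1$.

\begin{lemma}\label{Lem:Undirected}
Let $G=G_m(R)$ and $n=|G|$.
\begin{enumerate}[(i)]
\item We have $\displaystyle\frac{\beta(G)}n\leq\frac1m+\frac{\beta(R)+\beta(\Reverse(R))}{|R|}$.
\item If $R$ has a constant certificate $c$, then every solution $h\in\mc K$ on $G$ satisfies
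\[
(1+c)h(V)\leq\sum_vh(v).
\]
If $c>1/2$, then $G$ is triangle-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start with binary variables $x_j(\xi)$ subject only to $\sum_jx_j(\xi)=0$ for each $\xi$, and add auxiliary elements $u_i(\xi)=\sum_{j>i}x_j(\xi)$. Along every line in direction $i$, impose $R$ on the elements $u_i$ and $\Reverse(R)$ on the elements $x_i$. The neighbours of $(j,\xi)$ in later fibres determine $u_j(\xi')$ for every $\xi'$ obtained by moving coordinate $j$, and hence determine $u_j(\xi)$. For $i<j$, its neighbours in $F_i$ determine $x_i(\xi)$. Together these determine $x_j(\xi)$. There are $n/|R|$ lines for each of the two impositions, which gives the bound.

(ii) A \emph{$j$-cell} is now a maximal set of vertices that agree in the coordinates $j,\ldots,m$. Let $H_j$ be the sum of $h$ over the $j$-cells, so that $H_1\leq\sum_vh(v)$ and $H_{m+1}=h(V)$. For a $j$-cell $P$, let $P^-$ be the union of the $j$-cells obtained from it by moving coordinate $j$. Applying the certificate inside each $(j+1)$-cell gives
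\[
H_j-H_{j+1}\geq c\sum_PI(P;P^-).
\]
Write $F_{<j}=F_1\cup\cdots\cup F_{j-1}$. An edge from $F_j$ to an earlier fibre changes only an earlier coordinate, and an edge to a later fibre moves coordinate $j$. So all the neighbours of $F_j\cap P$ lie in $(F_{<j}\cap P)\cup P^-$. Hence
\[
\sum_PI(P;P^-)\geq\sum_Ph(F_j\cap P\mid F_{<j}\cap P)\geq h(F_j\mid F_{<j}).
\]
Summing over $j$ gives $\sum_vh(v)-h(V)\geq c\,h(V)$.

Finally, a triangle would carry a linear solution with $\sum_vh(v)=3$ and $h(V)=2$. This is impossible if $c>1/2$.
\end{proof}

\begin{theorem}\label{Thm:General}
Let $\mc C$ be an admissible class. Let $\ell\geq0$ be a balanced inequality that holds for all linear polymatroids but fails for some member of $\mc C$. Then for all $m\geq2$ and $\eps>0$ there is a triangle-free $m$-colourable undirected graph, on $n$ vertices say, such that
\begin{enumerate}[(i)]
\item some solution in $\mc C$ has value at least $(1-1/m-\eps)n$;
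\item every solution whose minors all satisfy $\ell\geq0$ has value at most $(1/2+\eps)n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\eps<1/2$. Apply Proposition \ref{Prop:Widen} with both choices of $\beta^\circ$. We get digraphs $R_1$ and $R_2$ with certificate $1-\eps/3$ such that
\[
\beta(R_1)\leq\eps|R_1|/3,\qquad\beta(\Reverse(R_2))\leq\eps|R_2|/3 .
\]
Let $R=R_1[R_2]$. By Lemma \ref{Lem:LexUpper}, it has certificate $(1-\eps/3)^2\geq1-\eps$. By Lemma \ref{Lem:LexLower} and the trivial bound $\beta(D)\leq|D|$, both $\beta(R)$ and $\beta(\Reverse(R))$ are at most $\eps|R|/3$. Now apply Lemma \ref{Lem:Undirected} to $G_m(R)$, noting that $1/(2-\eps)\leq1/2+\eps$.
\end{proof}

\begin{theorem}\label{Thm:Main}
Let $k\geq1$, $m\geq2$ and $\eps>0$, and let $(X,Y)$ be any of the pairs
\[
(\gn,\Inf_k),\qquad(\ZY,\Sh),\qquad(\Ingl,\gn).
\]
There is a triangle-free $m$-colourable undirected graph $G$ with
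\[
X(G)\leq(1/2+\eps)|G|\qquad\text{and}\qquad Y(G)\geq(1-1/m-\eps)|G| .
\]
The supremum of $Y(G)/X(G)$ over $m$-colourable graphs with at least one edge is exactly $2-2/m$. Over all undirected graphs with at least one edge it is exactly $2$, and the supremum of $(Y(G)-X(G))/|G|$ is exactly $1/2$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{Thm:General} three times.

For $(\gn,\Inf_k)$, take $\mc C=\mc A_{2^k}$ and the inequality of Lemma \ref{Lem:Local}. Every almost entropic solution is covered by (ii), so Lemma \ref{Lem:Aent} bounds $\gn(G)$. By Lemma \ref{Lem:Aq}, the solution in (i) is feasible for $\Inf_k(G)$.

For $(\ZY,\Sh)$, take the class of all polymatroids and the Zhang--Yeung inequality, which some polymatroid violates \cite{ZY}. For $(\Ingl,\gn)$, take $\mc C=\mc A$ and the Ingleton inequality, and use (A5) and Lemma \ref{Lem:Aent}. Both inequalities are balanced and hold for linear polymatroids. The coefficients of each sum to zero, so substituting the sets $Y_i\cup Z$ for the variables gives the inequality for the corresponding minor. Hence (ii) covers every feasible point of the linear program for $\ZY$, respectively $\Ingl$.

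The matching upper bounds follow from Lemma \ref{Lem:Two}, which gives $Y\leq(2-2/m)X$ on $m$-colourable graphs. In particular $Y-X\leq Y/2\leq|G|/2$ always.
\end{proof}

The third pair also strengthens the counterexamples to the Christofides--Markstr\"om conjecture in \cite{BCDRV,CDR,BZ,BSY,HX}, all of which use linear strategies. On our graphs every linear strategy, over any finite field and with any block length, loses a factor of almost $2$.

We finish by showing that the obvious inequalities between these parameters are the only ones.

\begin{theorem}
As $G$ ranges over all undirected graphs, the closure of the set of vectors
\[
\frac1{|G|}\big(|G|-\kappa_f(G),\ \gn(G),\ \ZY(G),\ \Sh(G),\ \tau(G)\big)
\]
is the simplex $\{x:x_1\leq x_2\leq x_3\leq x_4\leq x_5\leq\min\{1,2x_1\}\}$.
\end{theorem}

\begin{proof}
Lemma \ref{Lem:Two} gives one inclusion. All five parameters are additive over disjoint unions. For the middle three this follows by restricting solutions and taking direct sums, using Lemma \ref{Lem:Aent} for $\gn$. So the closure is convex, and we need only approach the vertices of the simplex.

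Empty graphs give the origin, and complete graphs approach $(1,1,1,1,1)$. The other vertices consist of $j$ entries $1/2$ followed by $5-j$ entries $1$, for $1\leq j\leq4$. In view of the inclusion already proved, it is enough to make $x_j\leq1/2+\eps$ and $x_{j+1}\geq1-\eps$. For $j=1,2,3$ this is Theorem \ref{Thm:Main}, for the pairs $(\Ingl,\gn)$, $(\gn,\Inf_4)$ and $(\ZY,\Sh)$ respectively.

For $j=4$, let $R$ be a transitive tournament on $t$ vertices and let $G=G_m(R)$. The certificate $1$ for $R$ is valid for all submodular functions, so Lemma \ref{Lem:Undirected}(ii), with $\ell=0$, gives $\Sh(G)\leq|G|/2$. Let an independent set meet the fibre $F_i$ in $\{i\}\times S_i$. For $i<i'$, the set $S_i\cap S_{i'}$ has at most one point on each line in direction $i$. So $\sum_i|S_i|\leq t^m+m^2t^{m-1}$, and $\tau(G)/|G|\geq1-1/m-m/t$. Take $m$ and then $t$ large.
\end{proof}

\section{Open Problems}\label{Sec:Problems}

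Our graphs are enormous, and the method says nothing about the value of $\gn(R^-)$, which was asked for in \cite{BCDRV}.

\begin{problem}
How small can an undirected graph with $\Sh(G)\geq(2-\eps)\gn(G)>0$ be? Is there one whose size is polynomial in $1/\eps$?
\end{problem}

Theorem \ref{Thm:Main} rules out every bound that uses inequalities in a fixed number of variables. It does not cover bounds in which the number of variables grows with the graph.

\begin{problem}
Is there an algorithm, of any running time, which approximates the asymptotic guessing number of every undirected graph within some fixed factor smaller than $2$?
\end{problem}

\end{document}
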